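\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=26mm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{theorem_A}{Theorem A}
\newtheorem*{theorem_B}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\fock}{\mathcal{F}^2_\phi}
\newcommand{\db}{\bar\partial}
\newcommand{\ds}{\bar\partial^{*}_\phi}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rel}{\operatorname{rel}}
\newcommand{\cA}{\mathcal{A}}

\title[A short proof of the multiple density theorems]
{A short proof of the density theorems for multiple sampling and
interpolation in weighted Fock spaces}
\author{Claude}
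\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the density theorems of Escudero,
Haimi and Romero for sampling and interpolation with derivatives in weighted
Fock spaces. Necessity and sufficiency in both theorems follow from one
criterion for a weighted $\bar\partial$-estimate.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Results and context}

Consider a subharmonic function $\phi$ on $\bC$ whose Laplacian lies between two
positive constants, and the associated Fock space
\[
\fock:=\Big\{f \text{ entire}:\ \int_\bC|f|^2e^{-\phi}\,dA<\infty\Big\},
\]
where $dA$ is area measure. Escudero, Haimi and Romero \cite{EHR} determined when
a function in $\fock$ can be stably recovered from a bounded number of
derivatives at each point of a set $\Lambda$, and when these derivatives can be
freely prescribed. Apart from separation conditions, recovery is possible exactly
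when a weighted lower density of $\Lambda$ exceeds $1/\pi$, and interpolation
exactly when the upper density is below $1/\pi$. Their results are Theorems A and
B of Section \ref{sec:def}. We give a new proof of both, under the same
hypotheses.

For $\phi(z)=\alpha|z|^2$ and simple points, the theorems go back to Seip and
Wallst\'en \cite{Seip,SW}; see also Lyubarskii \cite{Lyu}. Brekke and Seip
\cite{BS} added bounded multiplicities. For general weights and simple points,
sufficiency is due to Berndtsson and Ortega-Cerd\`a \cite{BO}, and necessity to
Ortega-Cerd\`a and Seip \cite{OS}. None of these results is used below, and they
are recovered as special cases.

\subsection{Motivation}

The proof in \cite{EHR} treats four implications separately. For the two
sufficient conditions it adapts the constructions of \cite{BO}, and follows the
derivatives through a change of weight. For the two necessary conditions it lowers
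the multiplicities one at a time by perturbation arguments, and then invokes
\cite{OS}. The strict inequalities thus rest on the weak limits and approximate
translations of that paper, tools which also underlie the later approach of
\cite{GHOR}.

We replace all of this with one statement. If $w$ has a bounded Laplacian,
\emph{of arbitrary sign}, then the estimate
\begin{equation}\label{eq:intro}
\int_\bC|v|^2e^{w}\,dA\le C\int_\bC|\db v|^2e^{w}\,dA,
\qquad v\in C_c^\infty(\bC),
\end{equation}
holds if and only if the averages of $\Delta w$ over large disks are uniformly
positive. One direction is an integration by parts, and the other needs only an
explicit test function. To a separated set with multiplicities we attach a
function $\psi$ such that interpolation is equivalent to \eqref{eq:intro} for
$w=\psi$, and sampling to \eqref{eq:intro} for $w=-\psi$. The multiplicities are
just coefficients in the formula for $\Delta\psi$.

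The closest precedent is the work of Luecking \cite{Lue1,Lue2} on Bergman spaces.
In \cite{Lue1} he showed that a separated sequence is interpolating exactly when
$\db$ can be solved with bounds for a weight built from the sequence, and he
related Seip's density to averages of the Laplacian of that weight. Our $\psi$ and
the interpolation half of Proposition \ref{prop:red} are planar counterparts of
his. Patching local interpolants and averaging the weight are taken from
\cite{BO}, and the sufficient condition for \eqref{eq:intro} is H\"ormander's
\cite{Hor}; see \cite{Christ,OC} for more on weighted $\db$-estimates in one
variable. The exponential factor in our test function is Agmon's device
\cite{Agmon}, and the use of Dirichlet potentials in test functions is familiar
from the study of the Pauli operator, see e.g.\ \cite{HKS}. Our contribution is to
obtain the strict density inequalities directly from such a test function, and to
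derive sampling and interpolation together from a symmetric Hilbert space
argument.

\subsection{Organization and technical overview}

Section \ref{sec:def} fixes the terminology and states the theorems. In Section
\ref{sec:riesz} we use Riesz decompositions to turn weighted derivatives into
ordinary ones. Section \ref{sec:dbar} characterizes \eqref{eq:intro}, and Section
\ref{sec:red} reduces interpolation and sampling on separated sets to that
estimate. Section \ref{sec:main} deals with separation and concludes. We assume
only textbook material: Weierstrass products, Weyl's lemma, the Green function of
a disk, the Cauchy transform, and the Hahn--Banach and open mapping theorems.

\section{Definitions and main results}\label{sec:def}

\subsection{Notation}

We write $B(a,r)$ for open disks, $\chi_r:=(\pi r^2)^{-1}1_{B(0,r)}$, and
$\Delta:=\partial\db$, so that $\Delta\log|z|^2=\pi\delta_0$. Derivatives are
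taken in the sense of distributions. A \emph{weight} is a continuous function
$w:\bC\to\bR$ with $\Delta w\in L^\infty$. We set
\[
\norm{v}_{w,E}^2:=\int_E|v|^2e^{-w}\,dA,\qquad \norm{v}_w:=\norm{v}_{w,\bC},
\]
and let $L^2_w$ be the corresponding space. The space
$W_w:=\{v\in L^2_w:\db v\in L^2_w\}$ is a Hilbert space under the graph norm.
Cutting off and mollifying shows that $C_c^\infty(\bC)$ is dense in it. The
constants in $\lesssim$ and $\asymp$ may depend on the weights and on the set with
multiplicities, but not on the functions being estimated or on the centers of
disks.

\subsection{Sets with multiplicity}

These are pairs $(\Lambda,m_\Lambda)$ with $\Lambda\subseteq\bC$ and
$m_\Lambda:\Lambda\to\bN=\{1,2,\dots\}$ bounded. We put
$n_\Lambda:=\max m_\Lambda-1$ and
$\nu:=\sum_{\lambda\in\Lambda}m_\Lambda(\lambda)\delta_\lambda$. The set is
\emph{separated} if the distances between its points have a positive lower bound,
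and \emph{relatively separated} if
$\rel(\Lambda):=\sup_z\#(\Lambda\cap B(z,1))$ is finite.

\subsection{Compatibility assumptions}

Throughout, $\phi$ is subharmonic and $\Delta\phi$ lies between two positive
constants; in particular $\phi\in C^1$. As in \cite{EHR}, $(\Lambda,m_\Lambda)$ is
called \emph{compatible} with $\phi$ if either $n_\Lambda\le1$, or else
$\phi\in C^{n_\Lambda+1}(\bC)$ and $\partial^j\Delta\phi$ is bounded for
$1\le j\le n_\Lambda-1$. Subsets inherit this property.

\subsection{Interpolating sets and sampling sets}

Let $\ds f:=-e^{\phi}\partial(e^{-\phi}f)$. In what follows, $(\lambda,j)$ ranges
over the pairs with $\lambda\in\Lambda$ and $0\le j<m_\Lambda(\lambda)$, and
$\ell^2$ refers to this index set. We call $(\Lambda,m_\Lambda)$
\emph{interpolating} for $\fock$ if, whenever
$\sum_{\lambda,j}|c_{\lambda,j}|^2e^{-\phi(\lambda)}<\infty$, some $f\in\fock$
satisfies $(\ds)^jf(\lambda)=c_{\lambda,j}$ for all $(\lambda,j)$. We call it
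\emph{sampling} for $\fock$ if
\[
\sum_{\lambda,j}\big|(\ds)^jf(\lambda)\big|^2e^{-\phi(\lambda)}
\asymp\norm{f}_\phi^2,\qquad f\in\fock .
\]

\subsection{Beurling densities}

The two densities are
\begin{align*}
D^-_\phi(\Lambda,m_\Lambda)&:=\liminf_{r\to\infty}\inf_{z\in\bC}
\frac{\nu(B(z,r))}{\int_{B(z,r)}\Delta\phi\,dA},\\
D^+_\phi(\Lambda,m_\Lambda)&:=\limsup_{r\to\infty}\sup_{z\in\bC}
\frac{\nu(B(z,r))}{\int_{B(z,r)}\Delta\phi\,dA}.
\end{align*}

\subsection{Main results}

From now on $(\Lambda,m_\Lambda)$ is compatible with $\phi$. The following are the
two theorems of \cite{EHR}.

\begin{theorem_A}
For $(\Lambda,m_\Lambda)$ to be interpolating for $\fock$, it is necessary and
sufficient that $\Lambda$ be separated and $D^+_\phi(\Lambda,m_\Lambda)<1/\pi$.
\end{theorem_A}

\begin{theorem_B}
For $(\Lambda,m_\Lambda)$ to be sampling for $\fock$, it is necessary and
sufficient that $\Lambda$ be relatively separated and that
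$D^-_\phi(\Lambda',m_\Lambda|_{\Lambda'})>1/\pi$ for some separated
$\Lambda'\subseteq\Lambda$.
\end{theorem_B}

\section{Riesz decomposition}\label{sec:riesz}

We first record how the Green potential depends on the radius of the disk. Let
$k_R(z):=\frac1\pi\log^+(R^2/|z|^2)$, a nonnegative function with integral $R^2$.

\begin{lemma}\label{lem:green}
Let $w$ be a weight and $L:=\norm{\Delta w}_\infty$. On any disk $B(a,R)$ we can
write $w=2\re H+G$, where $H$ is holomorphic and, with an absolute constant $C$,
\[
|\nabla G|\le CLR,\qquad |G(z)|\le CLR\,(R-|z-a|),\qquad
G(a)=-(k_R\star\Delta w)(a).
\]
\end{lemma}

\begin{proof}
We may take $a=0$. The Green potential
\[
G(z):=\frac1\pi\int_{B(0,R)}
\log\Big|\frac{R(z-\zeta)}{R^2-\bar\zeta z}\Big|^2\,\Delta w(\zeta)\,dA(\zeta)
\]
has the stated value at $0$ and vanishes on the boundary, and $w-G$ is harmonic in
the disk. Since $|R^2-\bar\zeta z|\ge R|z-\zeta|$, the $\partial$-derivative of the
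logarithm with respect to $z$ has modulus at most $2/|z-\zeta|$. This gives the
bound for $\nabla G$, and hence the one for $G$.
\end{proof}

For $\phi$ we choose the holomorphic part more carefully. This is the only use of
the compatibility assumptions.

\begin{lemma}\label{lem:jet}
For each $a\in\bC$ there is a holomorphic function $H_a$ on $B(a,1)$ such that
$|\phi-2\re H_a|\lesssim1$ on $B(a,1)$ and, for all $f$ holomorphic near $a$,
\begin{equation}\label{eq:jet}
e^{-\phi(a)/2}\,(\ds)^jf(a)=(-1)^j\,(fe^{-H_a})^{(j)}(a),
\qquad 0\le j\le n_\Lambda .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\eta\in C_c^\infty(B(0,2))$, real and equal to $1$ on $B(0,1)$. Put
$b:=\eta(\cdot-a)\Delta\phi$ and $P:=\frac1\pi\log|z|^2\star b$. On $B(a,1)$ we
have $\phi=2\re H+P$, with $H$ holomorphic and $H(a)$ real. By compatibility, $P$
and the functions $\partial^jP=\frac1{\pi z}\star\partial^{j-1}b$,
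$1\le j\le n_\Lambda$, are bounded on $B(a,1)$ uniformly in $a$. Thus
\[
H_a(z):=H(z)+\frac{P(a)}2+\sum_{j=1}^{n_\Lambda}\frac{\partial^jP(a)}{j!}(z-a)^j
\]
satisfies $|\phi-2\re H_a|\lesssim1$. Moreover, $H_a(a)=\phi(a)/2$ and
$\partial^j(H_a-\phi)(a)=0$ for $1\le j\le n_\Lambda$. So in the Leibniz expansion
of
\[
(\ds)^jf=(-1)^je^{\phi}\,\partial^j\big(fe^{-H_a}\cdot e^{H_a-\phi}\big)
\]
at $a$, every term in which $e^{H_a-\phi}$ is differentiated vanishes. The
remaining term gives \eqref{eq:jet}.
\end{proof}

For $u$ holomorphic near $\Lambda$ we define
\[
T_\lambda u:=\big((ue^{-H_\lambda})^{(j)}(\lambda)\big)_{0\le j<m_\Lambda(\lambda)},
\qquad Tu:=(T_\lambda u)_{\lambda\in\Lambda}.
\]
By \eqref{eq:jet}, interpolation means that $T(\fock)\supseteq\ell^2$, and sampling
means that $\norm{Tf}_{\ell^2}\asymp\norm f_\phi$ on $\fock$. If $0<r\le1$ and $u$
is holomorphic on $B(a,r)$, Cauchy's estimates give
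\begin{equation}\label{eq:cauchy}
\big|(ue^{-H_a})^{(j)}(z)\big|\le C_r\norm{u}_{\phi,B(a,r)},
\qquad |z-a|\le r/2,\quad 0\le j\le n_\Lambda+1 .
\end{equation}
In particular, $T:\fock\to\ell^2$ is bounded when $\Lambda$ is relatively
separated.

\section{Sufficient and necessary conditions for the $\db$-estimate}
\label{sec:dbar}

For a weight $w$, let
\[
\cA(w):=\liminf_{r\to\infty}\ \inf_{z\in\bC}\ (\Delta w\star\chi_r)(z).
\]

\begin{prop}\label{prop:dbar}
The following properties of a weight $w$ are equivalent.
\begin{enumerate}
\item[(i)] $\cA(w)>0$.
\item[(ii)] There is $K$ such that $\norm v_{-w}\le K\norm{\db v}_{-w}$ for all
$v\in W_{-w}$.
\item[(iii)] The operator $\db:W_w\to L^2_w$ is onto.
\end{enumerate}
If $\Delta w\star\chi_r\ge c>0$ for some $r$, then each $h\in L^2_w$ equals
$\db u$ for some $u$ with $\norm u_w\le K\norm h_w$, where $K$ depends only on
$r$, $c$ and a bound for $\norm{\Delta w}_\infty$.
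\end{prop}

\begin{proof}
\noindent{\bf Step 1}. \emph{(Duality: {\rm(ii)}$\,\Leftrightarrow\,${\rm(iii)}).}
The spaces $L^2_w$ and $L^2_{-w}$ are dual under the pairing $\int uv\,dA$, and
$\db u=h$ means that
\begin{equation}\label{eq:weak}
\int u\,\db v\,dA=-\int hv\,dA,\qquad v\in C_c^\infty(\bC).
\end{equation}
Under (ii), the right-hand side is a linear functional of $\db v\in L^2_{-w}$ of
norm at most $K\norm h_w$. By Hahn--Banach there is a solution $u$ with
$\norm u_w\le K\norm h_w$. Under (iii), the open mapping theorem provides solutions
with such a bound, and taking the supremum over $\norm h_w\le1$ in \eqref{eq:weak}
gives (ii) on the dense subspace $C_c^\infty(\bC)$.

\smallskip
\noindent{\bf Step 2}. \emph{(Sufficiency: {\rm(i)}$\,\Rightarrow\,${\rm(ii)}).}
Suppose that $\Delta w\star\chi_r\ge c>0$. Let
$\tilde w:=w\star\chi_r\star\kappa$, where $\kappa$ is a smooth radial probability
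density supported in $B(0,1)$. Then $\tilde w$ is smooth and $\Delta\tilde w\ge c$.
Lemma \ref{lem:green} with $R=r+2$ and the mean value property show that
$|w-\tilde w|\le C(r+2)^2\norm{\Delta w}_\infty$. For $v\in C_c^\infty(\bC)$,
integration by parts gives
\[
\int|\db v|^2e^{\tilde w}\,dA
=\int\big(|\partial v+v\,\partial\tilde w|^2+|v|^2\Delta\tilde w\big)e^{\tilde w}\,dA
\ge c\int|v|^2e^{\tilde w}\,dA .
\]
This proves (ii) and, by Step 1, the last assertion of the proposition.

\smallskip
\noindent{\bf Step 3}. \emph{(Necessity: {\rm(ii)}$\,\Rightarrow\,${\rm(i)}).}
We may assume that $K\ge1$. Let $a\in\bC$ and $R\ge2$, and write $w=2\re H+G$ on
$B(a,R)$ as in Lemma \ref{lem:green}. Constants in this step depend only on $K$ and
$\norm{\Delta w}_\infty$. Choose $\tau\in C_c^\infty(B(a,R))$ with $\tau=1$ on
$B(a,R-1/R)$ and $|\nabla\tau|\lesssim R$, and apply (ii) to the compactly
supported Lipschitz function
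\[
v(z):=\tau(z)\,e^{-|z-a|/K}\,e^{-H(z)} .
\]
We have $|\db v|\le\frac1{2K}|v|+|\db\tau|\,e^{-|z-a|/K}|e^{-H}|$, and the first
term can be absorbed into the left-hand side of (ii). As $|e^{-H}|^2e^w=e^G$, we
obtain
\[
\int|\tau|^2e^{G-2|z-a|/K}\,dA\le4K^2\int|\db\tau|^2e^{G-2|z-a|/K}\,dA .
\]
By Lemma \ref{lem:green}, $|G-G(a)|\lesssim1$ on $B(a,1/R)$, and $|G|\lesssim1$ on
the annulus $R-1/R\le|z-a|<R$. This annulus carries $\db\tau$ and has area at most
$2\pi$. Therefore
\[
R^{-2}e^{G(a)}\lesssim R^2e^{-2R/K}.
\]
Hence we can fix $R$, independently of $a$, so large that $G(a)\le-1$. By the
formula for $G(a)$, this says that $k_R\star\Delta w\ge1$ on all of $\bC$.
Consequently $(k_R\star\chi_r)\star\Delta w\ge1$ for every $r$. Finally,
\[
\norm{k_R\star\chi_r-R^2\chi_r}_{L^1}
\le R^2\sup_{|\zeta|\le R}\norm{\chi_r(\cdot-\zeta)-\chi_r}_{L^1}
\longrightarrow0,\qquad r\to\infty .
\]
Since $\Delta w$ is bounded, it follows that $\cA(w)\ge R^{-2}$.
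\end{proof}

\section{Reduction of interpolation and sampling to the $\db$-estimate}
\label{sec:red}

In this section $\Lambda$ is separated. Fix $0<\rho\le1$ such that the disks
$D_\lambda:=B(\lambda,\rho)$ are disjoint, and put
$U:=\bigcup_\lambda B(\lambda,\rho/2)$. Let
$\theta_\lambda:=\theta(\cdot-\lambda)$, where $\theta\in C_c^\infty(B(0,\rho))$
equals $1$ on $B(0,\rho/2)$.

\subsection{The associated weight}

Let $g$ be an entire function whose zeros are the points $\lambda\in\Lambda$, with
orders $m_\Lambda(\lambda)$. Define
\[
\sigma(z):=m_\Lambda(\lambda)\,(t-1-\log t),\qquad
t=|z-\lambda|^2/\rho^2,\quad z\in D_\lambda,
\]
and $\sigma:=0$ outside these disks. Then $\sigma\ge0$. Since $t-1-\log t$ and its
derivative vanish at $t=1$, we have $\Delta\sigma=\pi(\nu\star\chi_\rho-\nu)$. The
logarithmic singularities cancel in
\[
\psi:=\phi-\log|g|^2-\sigma,
\]
so $\psi$ is a weight, with $\Delta\psi=\Delta\phi-\pi\,\nu\star\chi_\rho$.

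By separation, the integral of $\nu\star\chi_\rho$ over $B(z,r)$ is
$\nu(B(z,r))+O(r)$ as $r\to\infty$, uniformly in $z$. Thus
\[
(\Delta\psi\star\chi_r)(z)=(\Delta\phi\star\chi_r)(z)
\bigg(1-\frac{\pi\,\nu(B(z,r))}{\int_{B(z,r)}\Delta\phi\,dA}\bigg)+O(1/r).
\]
As $\Delta\phi\star\chi_r\asymp1$, we conclude that
\begin{equation}\label{eq:dens}
\cA(\psi)>0\iff D^+_\phi(\Lambda,m_\Lambda)<\tfrac1\pi,\qquad
\cA(-\psi)>0\iff D^-_\phi(\Lambda,m_\Lambda)>\tfrac1\pi .
\end{equation}

\subsection{Interpolation and sampling}

We say that $\db$ is \emph{bounded below} on a subspace of $W_w$ if
$\norm v_w\lesssim\norm{\db v}_w$ there.

\begin{prop}\label{prop:red}
A separated set $(\Lambda,m_\Lambda)$ is interpolating if and only if
$\db:W_\psi\to L^2_\psi$ is onto. It is sampling if and only if $\db$ is bounded
below on $W_\psi$.
\end{prop}

\begin{proof}
For $w=\phi$ and $w=\psi$, consider the closed subspaces
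\[
X_w:=\{u\in W_w:\ u\text{ is holomorphic on }U\},\qquad
Y_w:=\{h\in L^2_w:\ h=0\text{ on }U\}.
\]

\noindent{\bf Step 1}. \emph{(Exchanging the roles of $T$ and $\db$).}
The operators
\[
T:X_\phi\to\ell^2,\qquad \db:X_\phi\to Y_\phi
\]
are bounded, the first by \eqref{eq:cauchy}. Both are onto. Indeed, a preimage of
$c\in\ell^2$ is
$\sum_{\lambda,j}c_{\lambda,j}\,\theta_\lambda e^{H_\lambda}(z-\lambda)^j/j!$, and
for $\db$ we use Proposition \ref{prop:dbar} with $w=\phi$. The kernel of $\db$ is
$\fock$. The kernel $Z$ of $T$ consists of the $u\in X_\phi$ that vanish to order
at least $m_\Lambda(\lambda)$ at each $\lambda$. Hence
\[
T(\fock)=\ell^2\iff\fock+Z=X_\phi\iff\db(Z)=Y_\phi .
\]
By the open mapping theorem, $\norm{Tu}_{\ell^2}\asymp\dist(u,Z)$ and
$\norm{\db u}_\phi\asymp\dist(u,\fock)$ on $X_\phi$. So the lower sampling bound
says that $\norm f_{X_\phi}\lesssim\dist(f,Z)$ for $f\in\fock$, while $\db$ is
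bounded below on $Z$ exactly when $\norm u_{X_\phi}\lesssim\dist(u,\fock)$ for
$u\in Z$. Each of these is equivalent to the symmetric condition
\[
\norm f_{X_\phi}+\norm u_{X_\phi}\lesssim\norm{f+u}_{X_\phi},
\qquad f\in\fock,\ u\in Z .
\]
Thus interpolation (respectively, sampling) holds if and only if
$\db:Z\to Y_\phi$ is onto (respectively, bounded below).

\smallskip
\noindent{\bf Step 2}. \emph{(Dividing by $g$).}
We claim that
\begin{equation}\label{eq:div}
\norm{gv}_\phi\asymp\norm v_\psi
\qquad\text{for all measurable $v$ that are holomorphic on $U$.}
\end{equation}
We have $|v|^2e^{-\psi}=e^{\sigma}|gv|^2e^{-\phi}$, where $\sigma\ge0$ is bounded
outside the disks $B(\lambda,\rho/4)$. It therefore suffices to bound the integral
of $|v|^2e^{-\psi}$ over $B(\lambda,\rho/4)$ by a constant times its integral over
$\rho/4<|z-\lambda|<\rho/2$. Lemma \ref{lem:green} provides holomorphic functions
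$Q_\lambda$ with $e^{-\psi}\asymp|e^{-Q_\lambda}|^2$ on $D_\lambda$, and the bound
follows because the circular means of $|ve^{-Q_\lambda}|^2$ increase with the
radius.

By \eqref{eq:div}, division by $g$ maps $Z$ isomorphically onto $X_\psi$, and
$Y_\phi$ isomorphically onto $Y_\psi$. It also commutes with $\db$. So in the
conclusion of Step 1 we may replace $\db:Z\to Y_\phi$ with $\db:X_\psi\to Y_\psi$.

\smallskip
\noindent{\bf Step 3}. \emph{(Removing the restriction on $U$).}
If $\db:W_\psi\to L^2_\psi$ is onto or bounded below, then so is
$\db:X_\psi\to Y_\psi$. For the converse, let
\[
Sh:=\sum_{\lambda\in\Lambda}\theta_\lambda\,e^{Q_\lambda}
\Big(\frac1{\pi z}\star\big(1_{D_\lambda}\,h\,e^{-Q_\lambda}\big)\Big).
\]
Young's inequality on each $D_\lambda$ shows that $S:L^2_\psi\to W_\psi$ is
bounded, and $\db Sh=h$ on $U$. If $\db:X_\psi\to Y_\psi$ is onto and
$h\in L^2_\psi$, we solve $\db v=h-\db Sh\in Y_\psi$ and get $h=\db(v+Sh)$. If
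$\db$ is bounded below on $X_\psi$ and $v\in W_\psi$, then $v-S\db v\in X_\psi$,
whence
\[
\norm v_\psi\lesssim\norm{S\db v}_\psi+\norm{\db(v-S\db v)}_\psi
\lesssim\norm{\db v}_\psi .\qedhere
\]
\end{proof}

\section{Proof of the main results}\label{sec:main}

Combine Proposition \ref{prop:red} with \eqref{eq:dens} and Proposition
\ref{prop:dbar}, using (iii) for $w=\psi$ and (ii) for $w=-\psi$. For
\emph{separated} $\Lambda$ this gives
\begin{equation}\label{eq:sep}
\begin{aligned}
(\Lambda,m_\Lambda)\text{ is interpolating}
&\iff D^+_\phi(\Lambda,m_\Lambda)<1/\pi,\\
(\Lambda,m_\Lambda)\text{ is sampling}
&\iff D^-_\phi(\Lambda,m_\Lambda)>1/\pi .
\end{aligned}
\end{equation}
Only the separation conditions remain. The arguments for them are standard, and we
include them for completeness.

\begin{proof}[Proof of Theorem A]
By \eqref{eq:sep}, it is enough to show that an interpolating set is separated.
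The space $\{f\in\fock:Tf\in\ell^2\}$ is complete in the graph norm of $T$, by
\eqref{eq:cauchy}, and $T$ maps it onto $\ell^2$. Given distinct
$\lambda,\mu\in\Lambda$ with $|\lambda-\mu|\le1/2$, the open mapping theorem
therefore provides $f$ with $\norm f_\phi\lesssim1$,
$(fe^{-H_\lambda})(\lambda)=1$ and $f(\mu)=0$. Now \eqref{eq:cauchy} with $j=1$
yields $1\lesssim|\lambda-\mu|$.
\end{proof}

\begin{proof}[Proof of Theorem B]
If the stated conditions hold, then relative separation gives the upper sampling
bound, and \eqref{eq:sep} for $\Lambda'$ gives the lower one. Conversely, let
$(\Lambda,m_\Lambda)$ be sampling.

\smallskip
\noindent{\bf Step 1}. \emph{($\Lambda$ is relatively separated).}
For $a\in\bC$, let $w_a:=\phi-\log(1+|z-a|^2)$. The Laplacian of the logarithm lies
between $0$ and $1$ and has integral $\pi$. Hence the last assertion of
Proposition \ref{prop:dbar} applies to $w_a$, with $K$ independent of $a$. Let
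$\eta_a$ be the translate to $a$ of a fixed function in $C_c^\infty(B(0,1))$ that
equals $1$ near $0$. Solve $\db u=e^{H_a}\db\eta_a/(z-a)$ with
$\norm u_{w_a}\lesssim1$. Then $u$ is holomorphic near $a$, and the entire function
\[
f:=\eta_ae^{H_a}-(z-a)u
\]
satisfies $\norm f_\phi\lesssim1$ and $(fe^{-H_a})(a)=1$. By \eqref{eq:cauchy},
$|f|^2e^{-\phi}\gtrsim1$ on $B(a,\varepsilon)$, for some $\varepsilon>0$
independent of $a$. The upper sampling bound now gives
$\#(\Lambda\cap B(a,\varepsilon))\lesssim1$.

\smallskip
\noindent{\bf Step 2}. \emph{(A separated sampling subset).}
Let $0<\delta<1/4$. Starting from the empty set, for $k=n_\Lambda+1,\dots,1$ in
turn, enlarge the current set to a maximal subset of
$\{\lambda:m_\Lambda(\lambda)\ge k\}$ with mutual distances at least $\delta$. Call
the result $\Lambda'$. To each $\lambda\in\Lambda$ we can then assign
$\lambda'\in\Lambda'$ with $|\lambda-\lambda'|<\delta$ and
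$m_\Lambda(\lambda')\ge m_\Lambda(\lambda)$.

The function $e^{H_{\lambda'}-H_\lambda}$ is uniformly bounded on
$B(\lambda,1/2)$, hence so are its first $n_\Lambda$ derivatives at $\lambda$. For
$f\in\fock$, the Leibniz rule and \eqref{eq:cauchy} give, with constants
independent of $\delta$,
\[
|T_\lambda f|^2\lesssim
\sum_{j<m_\Lambda(\lambda)}\big|(fe^{-H_{\lambda'}})^{(j)}(\lambda)\big|^2
\lesssim|T_{\lambda'}f|^2+\delta^2\norm f^2_{\phi,B(\lambda',1)} .
\]
Each $\lambda'$ is assigned at most $\rel(\Lambda)$ times, and each point of $\bC$
lies in at most $\rel(\Lambda)$ of the disks $B(\lambda',1)$. Summing over
$\lambda$, we find
\[
\norm f_\phi^2\lesssim\sum_{\lambda'\in\Lambda'}|T_{\lambda'}f|^2
+\delta^2\norm f_\phi^2 .
\]
For small $\delta$, the separated set $(\Lambda',m_\Lambda|_{\Lambda'})$ is
therefore sampling, and \eqref{eq:sep} shows that its lower density exceeds
$1/\pi$.
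\end{proof}

\begin{thebibliography}{99}

\bibitem{Agmon}
S. Agmon, \emph{Lectures on exponential decay of solutions of second-order
elliptic equations}, Mathematical Notes 29, Princeton University Press, 1982.

\bibitem{BO}
B. Berndtsson and J. Ortega-Cerd\`a, On interpolation and sampling in Hilbert
spaces of analytic functions, \emph{J. Reine Angew. Math.} 464 (1995), 109--128.

\bibitem{BS}
S. Brekke and K. Seip, Density theorems for sampling and interpolation in the
Bargmann--Fock space III, \emph{Math. Scand.} 73 (1993), 112--126.

\bibitem{Christ}
M. Christ, On the $\bar\partial$ equation in weighted $L^2$ norms in $\bC^1$,
\emph{J. Geom. Anal.} 1 (1991), 193--230.

\bibitem{EHR}
L. A. Escudero, A. Haimi and J. L. Romero, Multiple sampling and interpolation in
weighted Fock spaces of entire functions, \emph{Complex Anal. Oper. Theory} 15
(2021); arXiv:2004.12922.

\bibitem{GHOR}
K. Gr\"ochenig, A. Haimi, J. Ortega-Cerd\`a and J. L. Romero, Strict density
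inequalities for sampling and interpolation in weighted spaces of holomorphic
functions, \emph{J. Funct. Anal.} 277 (2019); arXiv:1808.02703.

\bibitem{HKS}
B. Helffer, H. Kova\v{r}\'ik and M. P. Sundqvist, On the semi-classical analysis
of the groundstate energy of the Dirichlet Pauli operator III: Magnetic fields
that change sign, arXiv:1710.07022.

\bibitem{Hor}
L. H\"ormander, $L^2$ estimates and existence theorems for the $\bar\partial$
operator, \emph{Acta Math.} 113 (1965), 89--152.

\bibitem{Lue1}
D. H. Luecking, Interpolating sequences for the Bergman space and the
$\bar\partial$-equation in weighted $L^p$, arXiv:math/0311360.

\bibitem{Lue2}
D. H. Luecking, Interpolation without separation in Bergman spaces,
arXiv:1405.0257.

\bibitem{Lyu}
Yu. I. Lyubarskii, Frames in the Bargmann space of entire functions, in
\emph{Entire and subharmonic functions}, Adv. Soviet Math. 11, Amer. Math. Soc.,
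1992, 167--180.

\bibitem{OC}
J. Ortega-Cerd\`a, Multipliers and weighted $\bar\partial$-estimates,
\emph{Rev. Mat. Iberoam.} 18 (2002), 355--377.

\bibitem{OS}
J. Ortega-Cerd\`a and K. Seip, Beurling-type density theorems for weighted $L^p$
spaces of entire functions, \emph{J. Anal. Math.} 75 (1998), 247--266.

\bibitem{Seip}
K. Seip, Density theorems for sampling and interpolation in the Bargmann--Fock
space I, \emph{J. Reine Angew. Math.} 429 (1992), 91--106.

\bibitem{SW}
K. Seip and R. Wallst\'en, Density theorems for sampling and interpolation in the
Bargmann--Fock space II, \emph{J. Reine Angew. Math.} 429 (1992), 107--113.

\end{thebibliography}

\end{document}
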